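\documentclass[10pt,journal,letterpaper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bpsi}{\boldsymbol{\psi}}

\begin{document}

\title{A Short Proof of Optimality for Massive MIMO Multicasting in Noncooperative Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a cellular network in which each base station (BS) uses a large antenna array to send one message to all of its users. Xiang, Tao and Wang showed that the asymptotically max-min optimal beamformer is a linear combination of the served users' channels, with weights inversely proportional to their large-scale gains. We first prove this theorem by expanding a single squared distance, between an arbitrary beamformer and a phase-aligned copy of the claimed optimizer. The resulting inequality gives the performance bound, the linear structure and the weights at once, so no auxiliary optimization problem has to be solved. It also identifies all asymptotically optimal beamformers. We then derive the optimal pilot powers of the same authors, including uniqueness, from one termwise comparison. The only outside result used is the strong law of large numbers.
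\end{abstract}

\begin{IEEEkeywords}
Multicast beamforming, massive MIMO, max-min fairness, pilot power control.
\end{IEEEkeywords}

\section{Introduction}
When many mobile users request the same content, a base station (BS) can serve them with a single beam. The common rate is then set by the user with the lowest signal-to-interference-plus-noise ratio (SINR). Finding the beam that maximizes this lowest SINR is NP-hard in general \cite{SDL}.

Massive multiple-input multiple-output (MIMO) arrays make the user channels nearly orthogonal \cite{Marzetta}. Xiang, Tao and Wang \cite{XTW} used this to solve the multicell multicast problem in the limit of many antennas. Their main theorem, stated in two parts as \cite[Theorems 1 and 3]{XTW}, gives the optimal beamformer and its SINR under perfect channel state information (CSI). Their proof has four stages. It removes the component of the beamformer orthogonal to the served channels, computes the limiting SINR for general combining coefficients, changes variables to obtain a problem on a simplex, and solves that problem by an exchange argument. For estimated CSI, they let the users of a cell share a pilot and found the optimal pilot powers \cite[Theorem 5]{XTW}. That proof treats the users one after another, by contradiction.

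A shared multicast pilot was introduced earlier in \cite{YMA}, and the asymptotic approach was extended to several groups in \cite{ZT,SY}.\footnote{We know \cite{YMA,ZT,SY} through the accounts in \cite{S1,DW}, and our comparison of proofs does not cover them.} For finite arrays, the structure of the optimal multigroup beamformer was derived in \cite{DW} by successive convex approximation and Lagrangian duality, and its large-array behavior was then analyzed. In \cite{SUJ}, the linear structure for one group was obtained by fractional programming and the Karush--Kuhn--Tucker conditions. Closed-form pilot powers for finite arrays were given in \cite{S1,S2}. The proof in \cite[Appendix A]{S2} again begins by showing, by contradiction, that the users must be equalized.

This paper aims at a direct proof of the theorems of \cite{XTW}, and makes two contributions. First, we replace the four stages above by the single inequality \eqref{key}. Because it holds for every beamformer and every array size, it also justifies exchanging the limit with the maximization, a step that is implicit in \cite{XTW}. Second, we replace the user-by-user argument for the pilot powers by the single inequality \eqref{pilotkey}. Neither proof needs to know in advance that the optimum equalizes the users.

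The model and the optimal formulas are those of \cite{XTW}. Aligning phases to bound a sum of moduli of inner products is the classical device behind the Hal\'asz--Montgomery inequality \cite[Ch.~1]{Montgomery}. Our observation is that, with inverse-gain weights, the test vector in that device is itself an optimal multicast beamformer.

Section II fixes the model. Section III proves the beamforming theorem, and Section IV proves the pilot power theorem. Section V concludes.

{\sl Notations}: Vectors and matrices are in boldface, $(\cdot)^H$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean norm. The symbol $\delta_{ij}$ equals $1$ if $i=j$ and $0$ otherwise. A \emph{phase vector} is a vector $\bu=(u_1,\dots,u_K)$ of complex numbers of modulus one. All limits are taken as $M\to\infty$.

\section{System Model}
There are $N$ cells, each with an $M$-antenna BS and $K$ single-antenna users. The channel from BS $j$ to user $k$ of cell $i$ is
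\begin{equation}
\bg_{j,i,k}=\sqrt{\beta_{j,i,k}}\,\bh_{j,i,k},
\end{equation}
where the vectors $\bh_{j,i,k}\sim\mathcal{CN}(\mathbf{0},\mathbf{I}_M)$ are independent. The numbers $N$, $K$ and $\beta_{j,i,k}>0$ do not depend on $M$. BS $j$ uses a unit-norm beamformer $\bw_j$ and, as in \cite{XTW}, the power $E_j/M$ with $E_j>0$ fixed. With receiver noise variance $\sigma^2>0$,
\begin{equation}\label{sinr}
\SINR_{i,k}=\frac{E_i\,|\bg_{i,i,k}^H\bw_i|^2/M}
{\sum_{j\ne i}E_j\,|\bg_{j,i,k}^H\bw_j|^2/M+\sigma^2}.
\end{equation}

We regard each random vector as the first $M$ terms of an infinite i.i.d.\ sequence. For independent $\bx,\by\sim\mathcal{CN}(\mathbf{0},\mathbf{I}_M)$, the strong law of large numbers gives, almost surely,
\begin{equation}\label{lln}
\bx^H\bx/M\to1,\qquad \bx^H\by/M\to0.
\end{equation}
Let $\varepsilon_M$ be the largest of the errors $|\bx^H\bx/M-1|$ and $|\bx^H\by/M|$, where $\bx$ and $\by$ run over different members of the finite family $\{\bh_{j,i,k}\}$. Then $\varepsilon_M\to0$ almost surely.

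\section{Optimal Beamforming with Perfect CSI}
The design problem for cell $i$ is
\begin{equation}
\mathcal{P}:\quad\max_{\|\bw_1\|=\dots=\|\bw_N\|=1}\ t_i,
\qquad t_i\triangleq\min_k\SINR_{i,k}.
\end{equation}
We let all $N$ beamformers vary. The theorem below shows that one choice, made from local CSI only, is asymptotically optimal for all cells simultaneously. It therefore also covers the version of $\mathcal P$ in which BS $i$ alone may depart from that choice.

\subsection{Optimal Structure and Parameters}
Put
\begin{equation}
S_i=\sum_{k=1}^K\frac1{\beta_{i,i,k}},\qquad
\Gamma_i=\frac{E_i}{\sigma^2S_i},
\end{equation}
and, for a phase vector $\bu$,
\begin{equation}\label{a}
\ba_i(\bu)=\frac1{\sqrt{MS_i}}\sum_{k=1}^Ku_k\frac{\bg_{i,i,k}}{\beta_{i,i,k}}.
\end{equation}
The beamformer of \cite[Theorem 3]{XTW} is $\ba_i(1,\dots,1)$.

\medskip
\textbf{Theorem 1}: Almost surely, the following statements hold for every cell $i$. All beamformers and phase vectors in them may depend on $M$ and on the channels.
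\begin{enumerate}
\item[(a)] If each BS $j$ uses $\bw_j=\ba_j(\bu_j)/\|\ba_j(\bu_j)\|$ for some phase vector $\bu_j$, then $\|\ba_j(\bu_j)\|\to1$ and $\SINR_{i,k}\to\Gamma_i$ for every $k$.
\item[(b)] Every choice of beamformers has $\limsup t_i\le\Gamma_i$.
\item[(c)] If a choice of beamformers has $t_i\to\Gamma_i$, then $\|\bw_i-\ba_i(\bu)\|\to0$ for suitable phase vectors $\bu$.
\end{enumerate}

\begin{IEEEproof}
We have $\ba_i(\bu)=\sum_ku_kc_k\bh_{i,i,k}/\sqrt M$, where $c_k=(S_i\beta_{i,i,k})^{-1/2}$ and $\sum_kc_k^2=1$. Expanding the inner products gives, uniformly in $\bu$,
\begin{align}
\big|\,\|\ba_i(\bu)\|^2-1\big|&\le\Big(\sum_kc_k\Big)^2\varepsilon_M\le K\varepsilon_M,\label{norm}\\
\bg_{j,i,k}^H\ba_j(\bu)/\sqrt M&=\delta_{ij}\,u_k/\sqrt{S_i}+O(\varepsilon_M).\label{gain}
\end{align}
Substitution in \eqref{sinr} proves (a).

Now take arbitrary beamformers. Dropping the interference in \eqref{sinr} shows that $|\bg_{i,i,k}^H\bw_i|\ge\sqrt{M\sigma^2t_i/E_i}$ for every $k$. Choose $\bu$ so that $\bg_{i,i,k}^H\bw_i=u_k|\bg_{i,i,k}^H\bw_i|$. Then
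\begin{equation}\label{align}
\ba_i(\bu)^H\bw_i=\frac1{\sqrt{MS_i}}\sum_{k=1}^K\frac{|\bg_{i,i,k}^H\bw_i|}{\beta_{i,i,k}}\ge\sqrt{\frac{t_i}{\Gamma_i}}.
\end{equation}
Expanding the square and using $\|\bw_i\|=1$, \eqref{norm} and \eqref{align}, we get
\begin{equation}\label{key}
\|\bw_i-\ba_i(\bu)\|^2\le2\Big(1-\sqrt{t_i/\Gamma_i}\Big)+K\varepsilon_M.
\end{equation}
The left side is nonnegative, which proves (b). If $t_i\to\Gamma_i$, the right side tends to zero, which proves (c).
\end{IEEEproof}

\subsection{Discussion on the Strength of the Theorem}
Part (b) applies in particular to an exact maximizer of $\mathcal P$ at each $M$. Together with (a), it shows that the optimal value of $\mathcal P$ tends to $\Gamma_i$ and that $\ba_i(1,\dots,1)$ attains this limit. These are the assertions of \cite[Theorems 1 and 3]{XTW}.

Part (c) shows that both the linear structure and the weights $1/\beta_{i,i,k}$ are necessary. It cannot be sharpened: the phases are free by (a), and a perturbation of $\bw_i$ whose norm tends to zero changes no limit in \eqref{sinr}. The two remarks below are not needed for the theorem.

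\emph{Remark 1}: An exact maximizer $\bw_i$ at finite $M$ lies exactly in the span of the served channels, by the projection argument of \cite{XTW}. Indeed, the optimal $t_i$ is almost surely positive, so the orthogonal projection $\bw_i'$ of $\bw_i$ onto this span is nonzero. Replacing $\bw_i$ by $\bw_i'/\|\bw_i'\|$ multiplies $t_i$ by $\|\bw_i'\|^{-2}$. Hence $\|\bw_i'\|=1$, that is, $\bw_i'=\bw_i$.

\emph{Remark 2}: The SINR limit in (a) holds for cell $i$ even if the other BSs use arbitrary rules based on their local CSI. For $j\ne i$, the vector $\bw_j$ is then independent of $\bg_{j,i,k}$, so $\bg_{j,i,k}^H\bw_j\sim\mathcal{CN}(0,\beta_{j,i,k})$. The series $\sum_M|\bg_{j,i,k}^H\bw_j|^4/M^2$ has finite mean, so its terms tend to zero almost surely. Thus the interference in \eqref{sinr} still vanishes.

\section{Optimal Power Control with a Shared Pilot}
\subsection{The Composite Channel Estimate}
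In the pilot scheme of \cite{XTW}, the cells are assigned orthonormal row vectors $\bpsi_1,\dots,\bpsi_N$ of length $\omega\ge N$. User $k$ of cell $i$ sends $\sqrt{\omega p_{i,k}}\,\bpsi_i$, where the power $p_{i,k}\in[0,p_u]$ is fixed and $p_u>0$ is the peak power. BS $j$ observes
\begin{equation}
\mathbf Y_j=\sum_{i=1}^N\sum_{k=1}^K\sqrt{\omega p_{i,k}}\,\bg_{j,i,k}\bpsi_i+\mathbf Z_j.
\end{equation}
The noise $\mathbf Z_j$ is independent of the channels and has i.i.d.\ $\mathcal{CN}(0,\sigma_p^2)$ entries with $\sigma_p^2>0$. The BS forms
\begin{equation}
\hat\bg_j=\mathbf Y_j\bpsi_j^H=\sum_{k=1}^K\sqrt{\omega p_{j,k}}\,\bg_{j,j,k}+\bz_j,
\end{equation}
where $\bz_j\sim\mathcal{CN}(\mathbf 0,\sigma_p^2\mathbf I_M)$, and uses $\bw_j=\hat\bg_j/\|\hat\bg_j\|$. By \eqref{lln}, almost surely,
\begin{align*}
\|\hat\bg_j\|^2/M&\to\omega\sum_l\beta_{j,j,l}\,p_{j,l}+\sigma_p^2,\\
\bg_{j,i,k}^H\hat\bg_j/M&\to\delta_{ij}\,\beta_{i,i,k}\sqrt{\omega p_{i,k}}.
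\end{align*}
Substitution in \eqref{sinr} gives, as in \cite{XTW},
\begin{equation}\label{gamma}
\SINR_{i,k}\to\gamma_{i,k}\triangleq\frac{E_i}{\sigma^2}\cdot
\frac{\beta_{i,i,k}^2\,p_{i,k}}{\sum_l\beta_{i,i,l}\,p_{i,l}+\sigma_p^2/\omega}.
\end{equation}
No other cell appears in \eqref{gamma}, so the limit is free of pilot contamination.

\subsection{Optimal Pilot Powers}
The power control problem for cell $i$ is
\begin{equation}
\mathcal T:\quad\max_{0\le p_{i,1},\dots,p_{i,K}\le p_u}\ \min_k\gamma_{i,k}.
\end{equation}

\textbf{Theorem 2}: Let $Q_i=p_u\min_k\beta_{i,i,k}^2$. Problem $\mathcal T$ has the unique solution
\begin{equation}\label{pstar}
p_{i,k}=Q_i/\beta_{i,i,k}^2,\qquad k=1,\dots,K.
\end{equation}
At this solution all users of the cell have the same limiting SINR,
\begin{equation}\label{gstar}
\gamma_{i,k}=\frac{E_i/\sigma^2}{S_i+\sigma_p^2/(\omega Q_i)}.
\end{equation}

\begin{IEEEproof}
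The powers \eqref{pstar} are feasible and give \eqref{gstar}. For any feasible powers, put $q_k=\beta_{i,i,k}^2p_{i,k}$ and $q=\min_kq_k$. The peak constraint gives $q\le Q_i$. If $q=0$, the objective is zero. Otherwise, by \eqref{gamma},
\begin{equation}\label{pilotkey}
\frac{E_i/\sigma^2}{\min_k\gamma_{i,k}}
=\sum_{k=1}^K\frac{q_k/q}{\beta_{i,i,k}}+\frac{\sigma_p^2}{\omega q}
\ge S_i+\frac{\sigma_p^2}{\omega Q_i}.
\end{equation}
The inequality holds term by term. Equality therefore requires $q_k=q=Q_i$ for every $k$, which is \eqref{pstar}.
\end{IEEEproof}

Theorem 2 is \cite[Theorem 5]{XTW}. The fact that a weakest user transmits at peak power, which is a preliminary lemma there, can now be read from \eqref{pstar}. Dividing $\Gamma_i$ by \eqref{gstar} recovers the loss factor $1+\sigma_p^2/(\omega Q_iS_i)$ relative to perfect CSI, which does not depend on $E_i$.

\section{Conclusions}
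This paper gave short, self-contained proofs of the three theorems of \cite{XTW}. With perfect CSI, one squared distance bounds the minimum SINR and forces every asymptotically optimal beamformer toward an inverse-gain combination of the served channels. With a shared pilot, the reciprocal of the minimum SINR is a sum whose terms are all minimized by the same power allocation.

\begin{thebibliography}{11}
\bibitem{SDL}
N.~D. Sidiropoulos, T.~N. Davidson, and Z.-Q. Luo, ``Transmit beamforming for physical-layer multicasting,'' \emph{IEEE Trans. Signal Process.}, vol.~54, no.~6, pp.~2239--2251, 2006.

\bibitem{Marzetta}
T.~L. Marzetta, ``Noncooperative cellular wireless with unlimited numbers of base station antennas,'' \emph{IEEE Trans. Wireless Commun.}, vol.~9, no.~11, pp.~3590--3600, 2010.

\bibitem{XTW}
Z.~Xiang, M.~Tao, and X.~Wang, ``Massive MIMO multicasting in noncooperative cellular networks,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~6, 2014, arXiv:1312.1134.

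\bibitem{YMA}
H.~Yang, T.~L. Marzetta, and A.~Ashikhmin, ``Multicast performance of large-scale antenna systems,'' in \emph{Proc. IEEE SPAWC}, 2013.

\bibitem{ZT}
H.~Zhou and M.~Tao, ``Joint multicast beamforming and user grouping in massive MIMO systems,'' in \emph{Proc. IEEE ICC}, 2015.

\bibitem{SY}
M.~Sadeghi and C.~Yuen, ``Multi-cell multi-group massive MIMO multicasting: An asymptotic analysis,'' in \emph{Proc. IEEE GLOBECOM}, 2015.

\bibitem{S1}
M.~Sadeghi, E.~Bj\"ornson, E.~G. Larsson, C.~Yuen, and T.~L. Marzetta, ``Max-min fair transmit precoding for multi-group multicasting in massive MIMO,'' arXiv:1705.10968.

\bibitem{DW}
M.~Dong and Q.~Wang, ``Multi-group multicast beamforming: Optimal structure and efficient algorithms,'' arXiv:1911.08925.

\bibitem{SUJ}
S.~Syed, W.~Utschick, and M.~Joham, ``On the optimality of rate balancing for max-min fair multicasting,'' arXiv:2601.22415.

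\bibitem{S2}
M.~Sadeghi, E.~Bj\"ornson, E.~G. Larsson, C.~Yuen, and T.~L. Marzetta, ``Joint unicast and multi-group multicast transmission in massive MIMO systems,'' arXiv:1911.08165.

\bibitem{Montgomery}
H.~L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Mathematics, vol.~227. Springer, 1971.
\end{thebibliography}

\end{document}
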